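\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}} \def\CC{{\mathbb C}} \def\HH{{\mathbb H}}
\def\cB{{\mathcal B}} \def\cL{{\mathcal L}} \def\cS{{\mathcal S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the product of two $Gq$-summable series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products in the $q$-analog of Borel-Laplace summation due to Marotte
and Zhang. Dreyfus and Zhang have shown that the product of two generic
$q$-Gevrey series is $Gq$-summable of level $(1,2)$, and that its sum is the
product of the two sums. We give a short and elementary proof, based on
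splitting a double series along its diagonal. No $q$-difference equation is
used, so the theorem holds for any two series that are $Gq$-summable of
level~$1$ in a common direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this note is the compatibility of $Gq$-summation with products.
The model is the classical summation of divergent solutions of differential
equations, such as the Euler series $\sum_{n\ge0}(-1)^n n!\,x^{n+1}$, which
satisfies $x^2y'+y=x$. There, the Borel transform turns a product into a
convolution integral over the segment $[0,\xi]$. This integral makes sense in
any sector to which both factors extend, and Fubini's theorem shows that the
Borel sum is multiplicative; see \cite{Bal}.

The situation is different for $q$-difference equations. Fix a real number
$q>1$ and write $\sigma_qy(x)=y(qx)$. The $q$-Euler series
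\[
\hat E_q(x)=\sum_{n\ge0}(-1)^nq^{n(n-1)/2}x^n
\]
satisfies $x\sigma_qy+y=1$ and is $Gq$-summable of level $1$ in the sense of
Zhang \cite{Z1}. Its square, however, requires the two levels $(1,2)$ of the
multisummation of Marotte and Zhang; see \cite[\S4.3.8]{Z1} and
\cite[Th\'eor\`eme 2.2.1]{MZ}. Higher powers are studied in \cite{Z2}, and the
same phenomenon for the summation based on the Jacobi theta function is
described in \cite[\S7.2]{RSZ}.

Following \cite[\S4]{DVZ}, a series $\hat f\in\CC[[x]]$ is called a
\emph{generic $q$-Gevrey series} if $\Delta\hat f$ converges for some operator
\[
\Delta=\sum_{k=0}^na_{n-k}(x)\,(x\sigma_q)^k,\qquad a_j\in\CC\{x\},\quad
a_0(0)\,a_n(0)\ne0 .
\]
Dreyfus and Zhang \cite[Theorem 1.1]{DZ} proved the following theorem under the
additional assumption that $\hat f_1$ and $\hat f_2$ are generic. The notation
is explained in \S\ref{subsec:def}.

\begin{thm}\label{thm:main}
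Let $d\in\RR$, and let $\hat f_1,\hat f_2\in\CC[[x]]$ be $Gq$-summable of
level $1$ in the direction $d$. Then $\hat f_1\hat f_2$ is $Gq$-summable of
level $(1,2)$ in the direction $d$, and
\begin{equation}\label{eq:main}
\cS^d_{q;(1,2)}(\hat f_1\hat f_2)=\cS^d_{q;1}(\hat f_1)\,\cS^d_{q;1}(\hat f_2)
\end{equation}
for all sufficiently small $x$ on the Riemann surface of the logarithm.
\end{thm}

A generic series is $Gq$-summable of level $1$ in all but finitely many
directions modulo $2\pi$ \cite[Th\'eor\`eme 5.3]{Z1}. For two such series the
conclusion therefore holds in all but finitely many directions. This fact is
not needed for Theorem~\ref{thm:main}, whose proof uses only the definitions.

The proof in \cite{DZ} first decomposes a generic series, by means of a
structure theorem of \cite{DVZ}, into $q$-Euler series and their derivatives
with respect to a parameter. It then treats the product of two $q$-Euler series
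explicitly, with a residue computation to remove an apparent pole in the second
Borel plane. Finally it differentiates in the parameters, and removes the
resulting higher-order poles by comparing sums in neighboring directions. We
need none of these steps. The Taylor tails of the two Borel transforms satisfy
a one-line identity, \eqref{eq:key} below, which takes the place of the
$q$-difference equation. The function in the second Borel plane is given by a
convergent integral, so no pole ever appears.

Two ingredients are borrowed. The change of variables in
Section~\ref{sec:proof}, which suggests this integral, is the one used for two
$q$-Euler series in \cite[Lemma 4.8 and \S4.4]{DZ}. Splitting a double series
along its diagonal is the device behind Clausen's identity
$\sum_{j,m\ge1}z^{jm}=\sum_{n\ge1}z^{n^2}(1+z^n)/(1-z^n)$; see \cite{Cla}.
Remark~\ref{rmk:euler} shows how our formulas specialize to those of \cite{DZ}.
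We do not address the conjecture of \cite{DZ} that $Gq$-summation, with
arbitrarily many levels, is a ring morphism.

The note is organized in three further sections.

{\bf Section \ref{sec:review}:} We recall the definitions and rewrite the
$q$-Laplace transforms as Gaussian integrals.

{\bf Section \ref{sec:planes}:} We follow the product through the two
$q$-Borel planes and obtain its summability.

{\bf Section \ref{sec:proof}:} We deduce \eqref{eq:main} from Fubini's theorem.

\section{Review of $Gq$-summation}\label{sec:review}

We keep the conventions of \cite{Z1,MZ}, as presented in \cite[\S2]{DZ}. On the
Riemann surface $\tilde\CC^*$ of the logarithm, set
\begin{gather*}
\tilde D_R=\{x:|x|<R\},\qquad V^d_\epsilon=\{\xi:|\arg\xi-d|<\epsilon\},\\
e_q(x)=\sqrt{2\pi\log q}\;\exp\frac{(\log(\sqrt q\,x))^2}{2\log q}\,.
\end{gather*}

\subsection{Summable series of level $1$ and of level $(1,2)$}\label{subsec:def}
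Let $k\in\{1,2\}$. The formal $q$-Borel transform and the $q$-Laplace transform
of order $k$ are
\[
\hat\cB_{q;1}\sum_{n\ge0}\gamma_nx^n=\sum_{n\ge0}\gamma_n\,q^{-n(n-1)/2}\xi^n,
\qquad
\cL^d_{q;k}\phi(x)=\int_0^{\infty e^{id}}
\frac{\phi(\xi)}{e_{q^{1/k}}(\xi/x)}\,\frac{d\xi}{\xi}\,.
\]
A function $\phi$ on $V^d_\epsilon$ has \emph{growth of order $k$} if, for some
$A>0$, one has $\phi(\xi)=O(e_{q^{1/k}}(A\xi))$ as $|\xi|\to\infty$ in
$V^d_\epsilon$. The space $\HH^d_{q;k}$ consists of the analytic germs at
$0\in\CC$ that extend analytically to some $V^d_\epsilon$ with growth of order
$k$. The space $\tilde\HH^d_{q;2}$ consists of the analytic functions on some
$V^d_\epsilon$ that are bounded near $0$ and have growth of order $2$. We use
the same letter for a germ and for its continuation.

\begin{dfn}\label{def:sum}
Let $\hat f\in\CC[[x]]$ and $\phi=\hat\cB_{q;1}\hat f$.
\begin{enumerate}
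\item The series $\hat f$ is \emph{$Gq$-summable of level $1$ in the direction
$d$} if $\phi\in\HH^d_{q;1}$. Its sum is then
$\cS^d_{q;1}\hat f=\cL^d_{q;1}\phi$.
\item It is \emph{$Gq$-summable of level $(1,2)$ in the direction $d$} if
$\phi\in\HH^d_{q;2}$ and $\cL^d_{q;2}\phi$ continues analytically along the
direction $d$ to a function $H\in\tilde\HH^d_{q;2}$. Its sum is then
$\cS^d_{q;(1,2)}\hat f=\cL^d_{q;2}H$.
\end{enumerate}
\end{dfn}

\subsection{The $q$-Laplace transforms as Gaussian integrals}
Write $t_+=\max(t,0)$ and $\kappa=\sqrt{(\log q)/\pi}$. All our estimates are
stated with the weight
\[
W(\xi)=q^{t_+^2/2}\quad\text{for }|\xi|=q^t,\qquad W(0)=1 .
\]
It is a nondecreasing function of $|\xi|$, equal to $1$ for $|\xi|\le1$.

\begin{lem}\label{lem:gauss}
Let $k\in\{1,2\}$.
\begin{enumerate}
\item A function on $V^d_\epsilon$ has growth of order $k$ if and only if it is
$O(W(A\xi)^k)$ at infinity for some $A>0$.
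\item Let $\phi$ be continuous with $|\phi|\le CW^k$ on the ray $\arg\xi=d$.
Then the integral $\cL^d_{q;k}\phi$ converges absolutely and is analytic on
$\tilde D_1$. For $\arg x=d$ and $|x|<1$,
\begin{equation}\label{eq:gauss}
\cL^d_{q;k}\phi(x)=\kappa\sqrt{k/2}
\int_\RR\phi\bigl(x\,q^{s-1/(2k)}\bigr)\,q^{-ks^2/2}\,ds .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $|\xi|=q^t$ and $\arg\xi$ stays bounded, then $|e_{q^{1/k}}(\xi)|$ lies
between two positive constant multiples of $q^{k(t+1/(2k))^2/2}$. This gives
(1). It also shows that, for $x$ in a compact subset of $\tilde D_1$, the
integrand of $\cL^d_{q;k}\phi(x)$ with respect to $dt$ is
$O\bigl(q^{k(t_+^2-(t+c)^2)/2}\bigr)$, where $c=1/(2k)-\log_q|x|$ ranges over a
compact subset of $(0,\infty)$. Hence the integral converges absolutely and
locally uniformly. The substitution $\xi=x\,q^{s-1/(2k)}$ gives
\eqref{eq:gauss}.
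\end{proof}

\section{The product in the two $q$-Borel planes}\label{sec:planes}

Let $\hat f_1$, $\hat f_2$ and $d$ be as in Theorem~\ref{thm:main}, and put
\[
\varphi=\hat\cB_{q;1}\hat f_1=\sum_{n\ge0}\alpha_n\xi^n,\qquad
\psi=\hat\cB_{q;1}\hat f_2=\sum_{n\ge0}\beta_n\xi^n,\qquad
\Phi=\hat\cB_{q;1}(\hat f_1\hat f_2).
\]
After a normalization in \S\ref{subsec:tails}, we check the two conditions of
Definition~\ref{def:sum}\,(2), in \S\ref{subsec:first} and
\S\ref{subsec:second} respectively.

\subsection{The Taylor tails of the two factors}\label{subsec:tails}
Choose $\epsilon\in(0,\pi/2)$ such that $\varphi$ and $\psi$ extend to
$V^d_{2\epsilon}$ with growth of order $1$, and view $V=V^d_\epsilon$ as a
sector of $\CC$. Let $r>0$ be smaller than both radii of convergence. By
Lemma~\ref{lem:gauss}\,(1), there are $A,C>0$ such that $|\varphi(\xi)|$ and
$|\psi(\xi)|$ are at most $CW(A\xi)$ on $\{|\xi|\le r\}\cup V$.

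The transforms of \S\ref{subsec:def} are linear and commute with positive
dilations of the variable, and these dilations preserve the spaces defined
there. So we may replace each $\hat f_j(x)$ by $\delta\hat f_j(\rho x)$, with
$\rho=\min(r,1/A)$ and $\delta>0$ small. From now on, therefore, $\varphi$ and
$\psi$ are analytic on $\Omega=\{|\xi|<1\}\cup V$, and
\begin{equation}\label{eq:norm}
\sum_{n\ge0}|\alpha_n|\le1,\qquad\sum_{n\ge0}|\beta_n|\le1,\qquad
|\varphi|,\,|\psi|\le W\ \text{ on }\Omega .
\end{equation}

For $n\ge0$, define analytic functions on $\Omega$ by
\[
\varphi_n(\xi)=\xi^{-n}\Bigl(\varphi(\xi)-\sum_{m<n}\alpha_m\xi^m\Bigr),\qquad
\psi_n(\xi)=\xi^{-n}\Bigl(\psi(\xi)-\sum_{m<n}\beta_m\xi^m\Bigr),
\]
and
\[
\chi_n=\alpha_n\psi_n+\beta_n\varphi_n-\alpha_n\beta_n .
\]

\begin{lem}\label{lem:tails}
Let $c_n=3(|\alpha_n|+|\beta_n|)$, so that $\sum_n c_n\le6$. On $\Omega$,
\begin{equation}\label{eq:tails}
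|\varphi_n|\le2W,\qquad|\psi_n|\le2W,\qquad|\chi_n|\le c_nW .
\end{equation}
Moreover, for $\xi,\eta\in\Omega$,
\begin{equation}\label{eq:key}
\varphi_n(\xi)\,\psi_n(\eta)
=\alpha_n\psi_n(\eta)+\beta_n\varphi_n(\xi)-\alpha_n\beta_n
+\xi\eta\;\varphi_{n+1}(\xi)\,\psi_{n+1}(\eta).
\end{equation}
\end{lem}

\begin{proof}
If $|\xi|<1$, then $\varphi_n(\xi)=\sum_{m\ge0}\alpha_{n+m}\xi^m$ has modulus
at most $1$ by \eqref{eq:norm}. If $|\xi|\ge1$, the definition gives
$|\varphi_n(\xi)|\le W(\xi)+1$. The same holds for $\psi_n$, and
\eqref{eq:tails} follows. To get \eqref{eq:key}, multiply
$\varphi_n(\xi)-\alpha_n=\xi\varphi_{n+1}(\xi)$ by
$\psi_n(\eta)-\beta_n=\eta\psi_{n+1}(\eta)$.
\end{proof}

\subsection{The first Borel plane}\label{subsec:first}

\begin{prop}\label{prop:first}
The series $\Phi$ converges for $|\xi|<1$ and extends analytically to $\Omega$,
where
\begin{equation}\label{eq:Phi}
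\Phi(\xi)=\sum_{n\ge0}q^{-n^2}\xi^{2n}\,\chi_n(q^{-n}\xi)
\end{equation}
and $|\Phi|\le6W^2$. In particular $\Phi\in\HH^d_{q;2}$. For $\arg\zeta=d$ and
$|\zeta|<1$,
\begin{equation}\label{eq:LPhi}
\cL^d_{q;2}\Phi(\zeta)=\sum_{n\ge0}w^{2n}\,\cL^d_{q;2}\chi_n(\zeta),
\qquad\text{where } w=q^{-1/4}\zeta .
\end{equation}
\end{prop}

\begin{proof}
By the definition of $\hat\cB_{q;1}$, the series $\Phi$ is the $q$-convolution
\[
\Phi(\xi)=\sum_{j,m\ge0}\alpha_j\beta_m\,q^{-jm}\,\xi^{j+m},
\]
which converges absolutely for $|\xi|<1$. The terms with $j=n\le m$ add up to
$q^{-n^2}\xi^{2n}\alpha_n\psi_n(q^{-n}\xi)$, and those with $m=n\le j$ add up
to $q^{-n^2}\xi^{2n}\beta_n\varphi_n(q^{-n}\xi)$. Subtracting the term
$j=m=n$, which was counted twice, we get \eqref{eq:Phi} for $|\xi|<1$.

Each term of \eqref{eq:Phi} is analytic on $\Omega$, because
$q^{-n}\Omega\subset\Omega$. For $t\in\RR$ and $n\ge0$ we have
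\[
2nt-n^2+\tfrac12(t-n)_+^2\le t_+^2 .
\]
Indeed, the left side is $2nt-n^2\le0$ if $t\le0$, and it always equals
$t^2-(t-n)^2+\frac12(t-n)_+^2\le t^2$. Taking $|\xi|=q^t$ and using
\eqref{eq:tails}, we see that the $n$-th term of \eqref{eq:Phi} has modulus at
most $c_nW(\xi)^2$. So the series converges locally uniformly on $\Omega$, and
$|\Phi|\le6W^2$.

By the same bound and Lemma~\ref{lem:gauss}\,(2), we may apply $\cL^d_{q;2}$
term by term. By \eqref{eq:gauss}, the $n$-th term contributes
\[
\kappa\int_\RR q^{-n^2}(wq^s)^{2n}\,\chi_n(wq^{s-n})\,q^{-s^2}ds
=w^{2n}\,\kappa\int_\RR\chi_n(wq^{s-n})\,q^{-(s-n)^2}ds ,
\]
which is $w^{2n}\cL^d_{q;2}\chi_n(\zeta)$.
\end{proof}

\subsection{The second Borel plane}\label{subsec:second}
For $\zeta\in V$ and $n\ge0$, still with $w=q^{-1/4}\zeta$, define
\begin{equation}\label{eq:H}
H_n(\zeta)=\kappa\int_\RR\varphi_n(wq^s)\,\psi_n(wq^{-s})\,q^{-s^2}\,ds .
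\end{equation}

\begin{prop}\label{prop:second}
Each $H_n$ is analytic on $V$ and satisfies $|H_n|\le CW^2$, where $C$ depends
only on $q$. In particular $H_0\in\tilde\HH^d_{q;2}$. Moreover,
$H_0=\cL^d_{q;2}\Phi$ on $V\cap\tilde D_1$.
\end{prop}

\begin{proof}
Let $\tau\ge0$ and $|w|\le q^\tau$. One of the points $wq^{\pm s}$ has modulus
at most $q^{\tau+|s|}$, and the other at most $q^{\tau-|s|}$. Since
\[
\tfrac12(\tau+|s|)^2+\tfrac12(\tau-|s|)_+^2-s^2
=\tau^2-\tfrac12(|s|-\tau)_+^2 ,
\]
the bounds \eqref{eq:tails} show that the integrand in \eqref{eq:H} has modulus
at most $4\,q^{\tau^2}q^{-(|s|-\tau)_+^2/2}$. Hence $H_n$ is analytic on $V$,
and
\[
|H_n(\zeta)|\le4\,(2\kappa\tau+\sqrt2)\,q^{\tau^2}.
\]
If $|w|\le1$, take $\tau=0$. Otherwise take $q^\tau=|w|$, so that
$W(\zeta)^2=q^{(\tau+1/4)^2}\ge q^{\tau^2}q^{\tau/2}$. In both cases
$|H_n(\zeta)|\le CW(\zeta)^2$, with $C$ depending only on $q$.

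Now let $\arg\zeta=d$ and $|\zeta|<1$. Apply \eqref{eq:key} to
$(\xi,\eta)=(wq^s,wq^{-s})$, for which $\xi\eta=w^2$ does not depend on $s$,
and integrate against $\kappa\,q^{-s^2}ds$. Changing $s$ to $-s$ in the term
$\alpha_n\psi_n(\eta)$ and using \eqref{eq:gauss}, we obtain
\begin{equation}\label{eq:rec}
H_n(\zeta)=\cL^d_{q;2}\chi_n(\zeta)+w^2H_{n+1}(\zeta).
\end{equation}
Therefore, for every $N\ge1$,
\[
H_0(\zeta)=\sum_{n<N}w^{2n}\,\cL^d_{q;2}\chi_n(\zeta)+w^{2N}H_N(\zeta).
\]
The last term tends to $0$ as $N\to\infty$, because $|w|<1$ and
$|H_N(\zeta)|\le C$. By \eqref{eq:LPhi}, we get
$H_0(\zeta)=\cL^d_{q;2}\Phi(\zeta)$. The identity theorem extends this equality
to $V\cap\tilde D_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Propositions \ref{prop:first} and \ref{prop:second} show that
$\hat f_1\hat f_2$ is $Gq$-summable of level $(1,2)$ in the direction $d$, with
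sum $\cL^d_{q;2}H_0$. By Lemma~\ref{lem:gauss}\,(2), both sides of
\eqref{eq:main} are analytic on $\tilde D_1$. So it is enough to compare them
for $\arg x=d$ and $|x|<1$. For such $x$, formula \eqref{eq:gauss} with $k=1$
gives the absolutely convergent integral
\[
\cL^d_{q;1}\varphi(x)\;\cL^d_{q;1}\psi(x)=\frac{\kappa^2}{2}\iint_{\RR^2}
\varphi(xq^{s_1-1/2})\,\psi(xq^{s_2-1/2})\,q^{-(s_1^2+s_2^2)/2}\,ds_1\,ds_2 .
\]
Put $s_1=u+s$ and $s_2=u-s$. Then $ds_1\,ds_2=2\,du\,ds$ and
$(s_1^2+s_2^2)/2=u^2+s^2$. By Fubini's theorem we may integrate in $s$ first,
and this produces \eqref{eq:H} with $n=0$ and $w=xq^{u-1/2}$. Hence
\[
\cL^d_{q;1}\varphi(x)\;\cL^d_{q;1}\psi(x)
=\kappa\int_\RR H_0(xq^{u-1/4})\,q^{-u^2}\,du=\cL^d_{q;2}H_0(x),
\]
by \eqref{eq:gauss} with $k=2$. This is \eqref{eq:main}, and the theorem is
proved. \qed

\begin{rmk}\label{rmk:euler}
The $q$-Euler series of \cite[\S4]{DZ} correspond to $\varphi=1/(\xi-a)$ and
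$\psi=1/(\xi-b)$, with $a,b$ off the ray of direction $d$. After a dilation,
$|a|$ and $|b|$ are large enough for \eqref{eq:norm} to hold. Here
$\varphi_n=a^{-n}\varphi$ and $\psi_n=b^{-n}\psi$, so that
\[
\chi_n=-\frac{1}{(ab)^{n+1}}\Bigl(1+\frac{a}{\xi-a}+\frac{b}{\xi-b}\Bigr),
\qquad H_n=\frac{H_0}{(ab)^n}\,.
\]
Thus \eqref{eq:Phi} becomes the expansion of \cite[Lemma 4.5]{DZ}, and
\eqref{eq:rec} becomes the relation of \cite[Lemma 4.6\,(1)]{DZ}. Solving that
relation for $H_0$ introduces the denominator $q^{-1/2}\zeta^2-ab$, whose zeros
then have to be examined. The integral \eqref{eq:H} shows directly that none of
them is a pole in $V$.
\end{rmk}

\end{document}
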